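\documentclass[11pt,leqno]{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\half}{\tfrac{1}{2}}
\newcommand{\add}{\mathrm{add}}
\newcommand{\sign}{\operatorname{sign}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\tp}{\widetilde{\varphi}}
\newcommand{\hR}{\widehat{R}}
\newcommand{\vt}{\vartheta}
\newcommand{\p}{\partial}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A residue proof of the characterization\\ of modified mock theta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
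\maketitle

\setcounter{section}{-1}

\section*{Abstract}
We give a short, self-contained proof of the Kac--Wakimoto characterization of
modified mock theta functions. A function satisfying the axioms has two
residues. The differential equations force them to be constants, and one
integration by parts shows that they determine the function. The modular
transformation law and the denominator identities, which the original proof
quotes, are obtained as consequences.

\section{Introduction}

Write $\e(x)=e^{2\pi i x}$ and $q=\e(\tau)$, where $\Im\tau>0$. For
$m\in\half\ZZ_{>0}$, $s\in\half\ZZ$ and either sign, the meromorphic function
\begin{equation}\label{e0.1}
\Phi^{\pm[m,s]}(\tau,z_1,z_2,t)=\e(mt)\sum_{n\in\ZZ}(\pm1)^n\,
\frac{q^{mn^2+ns}\,\e\bigl(mn(z_1+z_2)+sz_1\bigr)}{1-\e(z_1)q^n}
\end{equation}
is called a mock theta function of degree $m$. Such series go back to Appell
and Lerch, and they occur in character formulas for affine Lie superalgebras
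\cite{KW2}. Zwegers \cite{Z} found that a real analytic correction gives them
good elliptic and modular behaviour. Kac and Wakimoto extended his construction
in \cite{KW3}--\cite{KW5}. In the coordinates $z_1=v-u$, $z_2=-v-u$, the
corrected functions are denoted by $\tp^{\pm[m,s]}$.

In \cite{KW6} Kac and Wakimoto characterized these functions by their
singularities, their elliptic transformation laws, and three differential
equations $DF=\bar DF=\Delta F=0$. The space $\cF^{[m;s,s']}$ defined by these
axioms is spanned by one modified mock theta function $\tp$, together with an
affine superdenominator in some cases with $m\le1$. Their proof, the only one
we know of, maps $\cF^{[m;s,s']}$ to an auxiliary space by a weighted
$\bar v$-derivative. It transports all the axioms through this map, classifies
the auxiliary space by theta expansions in two variables, and computes the
kernel separately for $m>1$, $m=1$ and $m=\half$. This takes twelve lemmas. The
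proof also quotes the elliptic and modular transformation laws of $\tp$ from
\cite{KW4}, \cite{KW5}, and the denominator identities from \cite{KW1},
\cite{G}.

The proof given here looks at the poles instead. A function
$F\in\cF^{[m;s,s']}$ has a residue along $u=v$ and a residue along $u=-v$. We
show that both are constants and that together they determine $F$. Hence, for
every $m$, the function $F$ is a linear combination of $\tp(\tau,u,v)$ and
$\tp(\tau,-u,v)$, and it remains to see when the second of these obeys the
axioms. No function has to be decomposed into theta functions, and no modular
transformation formula is used. Beyond calculus and elementary complex
analysis, we quote only the quasi-periods, parities and zeros of Jacobi's four
theta functions, and the value of $\vt_{11}'$ at the origin.

Several ingredients have precedents. The closest is the work of Bringmann, Raum
and Richter, who proved that an H-harmonic Maass--Jacobi form of negative index
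is determined by its singularities (\cite{BRR}, Theorem 1.1(1)); see \cite{W}
for H-harmonic forms in several elliptic variables. Up to a factor, their
Heisenberg Laplace operator is $\Delta$. Lemma \ref{L3.1} below is a version of
their principle for fixed $\tau$, with no modularity assumption. We prove it by
the standard integration by parts of Hodge theory, followed by Liouville's
theorem as in \cite{Z}, Proposition 1.2(3). Comparing poles is the classical
way to prove identities for Lerch sums, and it is combined with the heat
operator in \cite{BZ}. Finally, we check the axioms for $\tp$ on its expansion
as an indefinite theta series of the kind introduced in \cite{Z}, Chapter 2.
Such expansions are well known, see e.g.\ \cite{CM}, Section 2.3.

Section 1 lists the facts on theta functions that we use. Section 2 contains
the definitions and the three theorems of \cite{KW6}, with their original
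numbers. In Section 3 the theorems are deduced from Lemmas
\ref{L3.1}--\ref{L3.3}, whose proofs occupy Section 4.

\section{A few facts on theta functions}

Let $\Lambda_\tau=\ZZ+\ZZ\tau$ and $\eta(\tau)=q^{1/24}\prod_{n\ge1}(1-q^n)$.
For $j\in\half\ZZ$ and $\alpha,\beta\in\{0,1\}$ put
\begin{align}
\Theta^\pm_{j,m}(\tau,z)&=\sum_{r\in j+2m\ZZ}(\pm1)^{\frac{r-j}{2m}}\,
q^{\frac{r^2}{4m}}\,\e\bigl(\tfrac{rz}{2}\bigr),\label{e1.1}\\
\vt_{\alpha\beta}(\tau,z)&=\sum_{r\in\frac\alpha2+\ZZ}q^{\frac{r^2}{2}}\,
\e\bigl(r(z+\tfrac\beta2)\bigr).\label{e1.2}
\end{align}
These are the normalizations of \cite{KW6}, Example 1.8 and Remark 1.10. We
often omit the argument $\tau$. The following facts are classical (\cite{M},
Chapter I):
\begin{gather}
\vt_{\alpha\beta}(z+1)=(-1)^\alpha\vt_{\alpha\beta}(z),\qquad
\vt_{\alpha\beta}(z+\tau)=(-1)^\beta q^{-\frac12}\e(-z)\,\vt_{\alpha\beta}(z),
\label{e1.3}\\
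\vt_{\alpha\beta}(-z)=(-1)^{\alpha\beta}\vt_{\alpha\beta}(z),\qquad
\vt_{11}'(0)=-2\pi\eta^3 .\label{e1.4}
\end{gather}
The zeros of $\vt_{\alpha\beta}$ are simple and form the coset
$\half\bigl((1-\alpha)\tau+1-\beta\bigr)+\Lambda_\tau$. In particular,
$\vt_{11}$ vanishes exactly on $\Lambda_\tau$, and
$\vt_{11}(2z)/\vt_{\alpha\beta}(z)$ is holomorphic.

\section{Modified mock theta functions}

Fix $m\in\half\ZZ_{>0}$ and $s,s'\in\half\ZZ$. From now on the sign $\pm$ is
determined by $\pm1=\e(s')$. The first axiom of \cite{KW6} says that $F$ has
degree $m$:
\begin{enumerate}
\item[(F1)] $F(\tau,u,v,t)=\e(mt)\,F(\tau,u,v,0)$.
\end{enumerate}
We identify such a function with its restriction $F(\tau,u,v)$ to $t=0$, and
replace $\p/\p t$ by $2\pi i m$. Let
\[
y=\Im\tau,\qquad a=\frac{\Im v}{y},\qquad
\psi_r=(r-2ma)\sqrt{y/m},\qquad E(x)=2\int_0^xe^{-\pi\xi^2}d\xi .
\]
Zwegers' functions, in the form used in \cite{KW6}, are
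\begin{equation}\label{e2.1}
R^\pm_{j,m}(\tau,v)=\sum_{r\in j+2m\ZZ}(\pm1)^{\frac{r-j}{2m}}
\bigl(\sign(r-\half-j+2m)-E(\psi_r)\bigr)\,q^{-\frac{r^2}{4m}}\,\e(rv).
\end{equation}
The \emph{modified mock theta function} is
$\tp^{\pm[m,s]}=\varphi-\half\varphi_\add$, where
\begin{equation}\label{e2.2}
\begin{aligned}
\varphi(\tau,u,v)&=\Phi^{\pm[m,s]}(\tau,v-u,-v-u,0),\\
\varphi_\add(\tau,u,v)&=\sum_{j\in s+\ZZ,\ s\le j<s+2m}
R^\pm_{j,m}(\tau,v)\,\Theta^\pm_{j,m}(\tau,-2u).
\end{aligned}
\end{equation}
We abbreviate $\tp^{\pm[m,s]}$ to $\tp_{s,s'}$, or just $\tp$. The three
differential operators are (see Remark \ref{r2.5} concerning $\bar D$)
\begin{equation}\label{e2.3}
\begin{gathered}
D=8\pi i m\,\p_\tau+\p_v^2-\p_u^2,\qquad
\bar D=8\pi i m\,(\p_{\bar\tau}+a\,\p_{\bar v})+\p_{\bar v}^2,\\
\Delta=(4\pi i m a-\p_v)\,\p_{\bar v}.
\end{gathered}
\end{equation}
The generators $S$ and $T$ of $SL_2(\ZZ)$ act in weight $1$ by
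\begin{equation}\label{e2.4}
F|_S=\frac1\tau\,\e\Bigl(\frac{m(v^2-u^2)}{\tau}\Bigr)
F\Bigl(-\frac1\tau,\frac u\tau,\frac v\tau\Bigr),\qquad
F|_T=F(\tau+1,u,v).
\end{equation}

\begin{definition}\label{d2.1}
The space $\cF^{[m;s,s']}$ consists of the functions $F$ of degree $m$, defined
for $\Im\tau>0$ and $v-u,\,v+u\notin\Lambda_\tau$, with the following
properties, in which $j,k$ are arbitrary integers:
\begin{enumerate}
\item[\rm(F2)] $\vt_{11}(v-u)\vt_{11}(v+u)F$ and $\p_{\bar v}F$ extend to real
analytic functions of $(\tau,u,v)$ on the whole domain $\Im\tau>0$, and the
first of them is holomorphic in $u$;
\item[\rm(F3)] $F(u+j,v+k)=\e\bigl(s(j+k)\bigr)F(u,v)$, and\\
$F(u+j\tau,v+k\tau)=\e\bigl(s'(j+k)+2m(kv-ju)\bigr)q^{m(k^2-j^2)}F(u,v)$;
\item[\rm(F4)] $F(u+\frac k{2m},v+\frac k{2m})=F(u,v)$, and\\
$F(u+\frac{k\tau}{2m},v+\frac{k\tau}{2m})=\e\bigl(k(v-u)\bigr)F(u,v)$;
\item[\rm(F5)] $DF=\bar DF=\Delta F=0$.
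\end{enumerate}
\end{definition}

This space depends only on $s,s'$ modulo $\ZZ$. By iteration, it is enough to
check (F3) for $(j,k)=(1,0),(0,1)$, and (F4) for $k=1$.

The superdenominators are the following functions, of degree $1$ and $\half$
respectively:
\begin{equation}\label{e2.5}
\hR^A=\frac{\eta^3\,\vt_{11}(2u)}{\vt_{11}(v-u)\,\vt_{11}(v+u)},\qquad
\hR^B_{\alpha\beta}=\hR^A\cdot\frac{\vt_{\alpha\beta}(v)}{\vt_{\alpha\beta}(u)} .
\end{equation}
We can now state the theorems of Kac and Wakimoto. The first two form the
characterization.

\begin{theorem}\label{t2.2}
If $m>1$, or if $m=1$ and $(s,s')\notin\ZZ^2$, then
$\cF^{[m;s,s']}=\CC\,\tp^{\pm[m,s]}$.
\end{theorem}

\begin{theorem}\label{t2.3}
In the remaining cases the space has dimension two:
\begin{enumerate}
\item[\rm(a)] $\cF^{[1;s,s']}=\CC\,\tp^{+[1,0]}\oplus\CC\,\hR^A$ for
$s,s'\in\ZZ$;
\item[\rm(b)] $\cF^{[\frac12;s,s']}=\CC\,\tp^{\pm[\frac12,s]}\oplus
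\CC\,\hR^B_{\alpha\beta}$, where $\alpha\equiv2s$ and $\beta\equiv2s'$ modulo
$2$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{t2.4}
The element $S$ maps $\cF^{[m;s,s']}$ to $\cF^{[m;s',s]}$, and $T$ maps it to
$\cF^{[m;s,s+s'+m]}$. In particular, $SL_2(\ZZ)$ preserves $\cF^{[m;s,s']}$
when $m\equiv s\equiv s'$ modulo $\ZZ$.
\end{theorem}

\begin{remark}\label{r2.5}
In formula (2.19) of the arXiv version of \cite{KW6}, the first coefficient of
$\bar D$ is printed as $2\,\p/\p t$. The intended coefficient is
$4\,\p/\p t=8\pi i m$, as the proofs of Lemmas 4.4(b) and 4.6 there show. The
printed operator equals $\half(\bar D+\p_{\bar v}^2)$, and it sends $\tp$ to
$\half\p_{\bar v}^2\tp$, which is non-zero by (\ref{e4.4}) below.
\end{remark}

\begin{remark}\label{r2.6}
The proof gives a little more. The condition on $\p_{\bar v}F$ in (F2) is not
used in the proofs of Lemmas \ref{L3.1} and \ref{L3.2}, so it can be deleted.
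If (F4) is deleted, the resulting space has the basis $\tp(\tau,u,v)$,
$\tp(\tau,-u,v)$ for all $m,s,s'$.
\end{remark}

\section{Proof of Theorems \ref{t2.2}--\ref{t2.4}}

Let $\cH^{[m;s,s']}$ denote the set of functions satisfying (F1)--(F3) and
$\Delta F=0$. In terms of the weight $w=e^{4\pi m a^2y}$, for which
$\p_vw=-4\pi i m a\,w$, we have (cf.\ \cite{KW6}, Lemma 4.4(a))
\begin{equation}\label{e3.1}
\p_v\bigl(w\,\p_{\bar v}F\bigr)=-w\,\Delta F .
\end{equation}
Put $F^*(\tau,u,v)=F(\tau,-u,v)$. Since $2s,2s'\in\ZZ$, this reflection
preserves (F3). It also preserves (F2) and commutes with $D$, $\bar D$,
$\Delta$, $S$ and $T$. For $F$ satisfying (F2), define the \emph{residue}
\begin{equation}\label{e3.2}
\rho_F(\tau,v)=\lim_{u\to v}2\pi i\,(u-v)F(\tau,u,v)
\end{equation}
on the connected open set $U=\{(\tau,v)\mid \Im\tau>0,\ 2v\notin\Lambda_\tau\}$.

\begin{lemma}\label{L3.1}
If $F\in\cH^{[m;s,s']}$ and $\rho_F=\rho_{F^*}=0$, then $F=0$.
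\end{lemma}

\begin{lemma}\label{L3.2}
If $F$ satisfies {\rm(F2)} and {\rm(F5)}, then $\rho_F$ is a constant.
\end{lemma}

\begin{lemma}\label{L3.3}
The function $\tp$ lies in $\cF^{[m;s,s']}$. It is real analytic wherever
$v-u\notin\Lambda_\tau$, and $\rho_{\tp}=1$.
\end{lemma}

By Lemma \ref{L3.3}, $\tp^*$ is real analytic wherever
$v+u\notin\Lambda_\tau$, so $\rho_{\tp^*}=0$. In particular, $\tp$ and $\tp^*$
are linearly independent. Suppose that $F\in\cH^{[m;s,s']}$ and that $\rho_F$,
$\rho_{F^*}$ are constants. Then
\begin{equation}\label{e3.3}
F=\rho_F\,\tp+\rho_{F^*}\,\tp^*,
\end{equation}
by Lemma \ref{L3.1} applied to the difference of the two sides. All three
theorems follow from this formula.

\begin{proof}[Proof of Theorem \ref{t2.2}]
By Lemma \ref{L3.2}, applied to $F$ and $F^*$, formula (\ref{e3.3}) holds for
every $F\in\cF^{[m;s,s']}$. Thus, for all $m,s,s'$,
\[
\CC\tp\ \subset\ \cF^{[m;s,s']}\ \subset\ \CC\tp\oplus\CC\tp^*,
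\]
and we only have to decide whether $\tp^*$ satisfies (F4).

Let $m>1$ and $(\tau,v)\in U$. Then $\tp^*$ has a pole at $(-v,v)$, but none at
$(-v+\frac1{2m},v+\frac1{2m})$, because $\frac1m\notin\Lambda_\tau$. So (F4)
fails.

Let $m\le1$, so that $p=1/m$ is $1$ or $2$. Applying (F4) for $\tp$ and then
(F3) for $\tp^*$, we get
\begin{align*}
\tp^*(u+\tfrac p2,v+\tfrac p2)&=\tp^*(u+p,v)=\e(ps)\,\tp^*(u,v),\\
\tp^*(u+\tfrac{p\tau}2,v+\tfrac{p\tau}2)&=\e(v+u+p\tau)\,\tp^*(u+p\tau,v)
=\e(ps'+v-u)\,\tp^*(u,v).
\end{align*}
So (F4) holds exactly when $ps,ps'\in\ZZ$. We conclude that
\begin{equation}\label{e3.4}
\cF^{[m;s,s']}=
\begin{cases}
\CC\tp\oplus\CC\tp^*&\text{if $m=\half$, or if $m=1$ and $s,s'\in\ZZ$},\\
\CC\tp&\text{otherwise}.
\end{cases}
\end{equation}
The second line is the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2.3}]
In (a) we may take $s=s'=0$. The functions (\ref{e2.5}) satisfy (F2) by
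Section 1, and $\Delta$ kills them because they are meromorphic. By
(\ref{e1.3}), shifting $u$ or $v$ by $1$ fixes $\hR^A$ and multiplies
$\vt_{\alpha\beta}(v)/\vt_{\alpha\beta}(u)$ by $(-1)^\alpha$. Shifting $u$
(resp.\ $v$) by $\tau$ multiplies $\hR^A$ by $q^{-1}\e(-2u)$ (resp.\
$q\,\e(2v)$), and multiplies the quotient by $(-1)^\beta q^{1/2}\e(u)$ (resp.\
$(-1)^\beta q^{-1/2}\e(-v)$). Hence $\hR^A\in\cH^{[1;0,0]}$ and
$\hR^B_{\alpha\beta}\in\cH^{[\frac12;s,s']}$.

By (\ref{e1.4}), both functions have residue $i$, and the reflection
multiplies them by $-1$ and $-(-1)^{\alpha\beta}$ respectively. So
(\ref{e3.3}) gives, in cases (a) and (b) respectively,
\begin{equation}\label{e3.5}
\hR^A=i\,(\tp-\tp^*),\qquad
\hR^B_{\alpha\beta}=i\,\bigl(\tp-(-1)^{\alpha\beta}\tp^*\bigr).
\end{equation}
Therefore the superdenominator can replace $\tp^*$ in (\ref{e3.4}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2.4}]
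We first check that $S$ and $T$ map $\cH^{[m;s,s']}$ to $\cH^{[m;s',s]}$ and
$\cH^{[m;s,s+s'+m]}$ respectively. Write $(\tau',u',v')=(-1/\tau,u/\tau,v/\tau)$.
Axiom (F2) is preserved, since $\vt_{11}(\tau,z)$, $\vt_{11}(\tau',z/\tau)$ and
$\vt_{11}(\tau+1,z)$ have the same simple zeros.

Shifting $(u,v)$ by $(j,k)$ shifts $(u',v')$ by $-(j,k)\tau'$, and multiplies
the exponential in (\ref{e2.4}) by
$\e\bigl(2m(kv'-ju')-m(k^2-j^2)\tau'\bigr)$. Shifting $(u,v)$ by $(j,k)\tau$
shifts $(u',v')$ by $(j,k)$, and multiplies the exponential by
$\e\bigl(2m(kv-ju)\bigr)q^{m(k^2-j^2)}$. This gives (F3) for $F|_S$, with $s$
and $s'$ exchanged. For $F|_T$, write $(j,k)\tau=(j,k)(\tau+1)-(j,k)$. The
second law in (F3) then acquires the factor
$\e\bigl(m(k^2-j^2)-s(j+k)\bigr)=\e\bigl((s+m)(j+k)\bigr)$, as required.

Clearly $T$ commutes with $\Delta$. For $S$, write $v=a\tau-b$ with $b$ real.
Then $v'=b\tau'+a$ and $\Im(v^2/\tau)=a^2y-b^2\Im\tau'$, that is,
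$w(\tau',v')=|\e(mv^2/\tau)|^2\,w(\tau,v)$. Hence
\[
w\,\p_{\bar v}(F|_S)=|\tau|^{-2}\,
\e\Bigl(\frac{m\bar v^2}{\bar\tau}-\frac{mu^2}{\tau}\Bigr)\,
(w\,\p_{\bar v}F)(\tau',u',v').
\]
If $\Delta F=0$, the right side is antiholomorphic in $v$ by (\ref{e3.1}), and
so $\Delta(F|_S)=0$.

By (\ref{e2.4}), $S$ and $T$ leave constant residues unchanged. Thus
(\ref{e3.3}) yields
\begin{equation}\label{e3.6}
\tp_{s,s'}|_S=\tp_{s',s},\qquad \tp_{s,s'}|_T=\tp_{s,s+s'+m},
\end{equation}
and the same formulas hold for $\tp^*$. These two substitutions for $(s,s')$
preserve each case of (\ref{e3.4}), which proves the theorem.
\end{proof}

\begin{remark}\label{r3.4}
The modifiers cancel in (\ref{e3.5}), by the parity of the theta functions in
(\ref{e2.2}). What is left are the known denominator identities for
$\widehat{s\ell}_{2|1}$ and $\widehat{\mathrm{osp}}_{3|2}$, cf.\ \cite{KW1},
\cite{G}, \cite{KW4}. Formula (\ref{e3.6}) is the known modular transformation
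law of \cite{Z} and \cite{KW3}--\cite{KW5}.
\end{remark}

\section{Proof of Lemmas \ref{L3.1}--\ref{L3.3}}

Let $F$ satisfy (F2), and let $(\tau_0,v_0)\in U$. Near the point
$(\tau_0,v_0,v_0)$ the function $(u-v)F$ is real analytic, and holomorphic in
$u$. Expanding it in powers of $u-v$, we see that $\rho_F$ is real analytic and
that near this point
\begin{equation}\label{e4.1}
2\pi i\,F=\frac{\rho_F(\tau,v)}{u-v}+(\text{a real analytic function}).
\end{equation}

\begin{proof}[\textbf{Proof of Lemma \ref{L3.1}}]
Fix $(\tau,u)\in U$ and put $f(v)=F(\tau,u,v)$. By (\ref{e4.1}) for $F$ and
$F^*$, the function $f$ extends smoothly to $v=u$ and $v=-u$. By (F2) and (F3),
it is then smooth on all of $\CC$.

The shift $v\mapsto v+\tau$ multiplies both $f$ and $\p_{\bar v}f$ by
$\e(s'+2mv+m\tau)$, whose squared modulus is $e^{-4\pi m(2a+1)y}$. It
multiplies $w$ by $e^{4\pi m(2a+1)y}$. The shift $v\mapsto v+1$ multiplies $f$
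and $\p_{\bar v}f$ by the same sign and fixes $w$. Hence $w|f|^2$ and
$\bar f\,w\,\p_{\bar v}f$ are $\Lambda_\tau$-periodic. By (\ref{e3.1}),
\[
\p_v\bigl(\bar f\,w\,\p_{\bar v}f\bigr)=w\,|\p_{\bar v}f|^2 .
\]
The left side is a derivative of a smooth periodic function, so its integral
over $\CC/\Lambda_\tau$ is zero. Therefore $\p_{\bar v}f=0$, and $f$ is entire.
Since $w|f|^2$ is bounded, $|f(v)|^2\le Ce^{-4\pi m(\Im v)^2/y}$, and
Liouville's theorem gives $f=0$. As $U$ is dense, $F=0$.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{L3.2}}]
Put $\rho=\rho_F$ and $z=u-v$. Since $\rho$ does not depend on $u$,
\[
D\frac\rho z=\frac{2\,\p_v\rho}{z^2}+\frac{D\rho}z,\qquad
\Delta\frac\rho z=-\frac{\p_{\bar v}\rho}{z^2}+\frac{\Delta\rho}z,\qquad
\bar D\frac\rho z=\frac{\bar D\rho}z .
\]
By (F5) and (\ref{e4.1}), these three expressions stay bounded as $u\to v$ with
$(\tau,v)\in U$ fixed. So all the numerators vanish. The double poles give
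$\p_v\rho=\p_{\bar v}\rho=0$, and then $D\rho=\bar D\rho=0$ reads
$\p_\tau\rho=\p_{\bar\tau}\rho=0$. Since $U$ is connected, $\rho$ is constant.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{L3.3}}]
\emph{Singularities.} The function $E$ is odd and entire, and for $\Re x\ge0$
\[
|1-E(x)|=\Bigl|2\int_0^\infty e^{-\pi(x+\xi)^2}d\xi\Bigr|\le|e^{-\pi x^2}| .
\]
Regard $\tau,\bar\tau,v,\bar v$ as independent complex variables in a small
neighbourhood of a given point, with $y=(\tau-\bar\tau)/2i$ and
$a=(v-\bar v)/(\tau-\bar\tau)$. There $\psi_r=r\sqrt{y/m}+O(1)$. So for large
$|r|$ the $r$-th term of (\ref{e2.1}) has modulus at most
\[
\exp\Bigl(-\frac{\pi r^2}{m}\bigl(\Re y-\half\Im\tau\bigr)+O(|r|)\Bigr),
\]
and $\Re y-\half\Im\tau$ is bounded below by a positive constant. Hence
$R^\pm_{j,m}$ and $\varphi_\add$ are real analytic, and their series converge
absolutely and may be differentiated term by term. Also, $\varphi_\add$ is
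holomorphic in $u$. The function $\varphi$ is meromorphic, with simple poles
along $v-u\in\Lambda_\tau$ and no others. Its pole along $u=v$ comes from the
term $n=0$ of (\ref{e0.1}), for which the limit (\ref{e3.2}) is $1$. This
proves (F2) and the second sentence of the lemma.

\smallskip
\emph{A double series.} For $n\in\ZZ$ and $r\in s+\ZZ$ put
\begin{gather*}
\chi_{n,r}=\e\bigl(ns'+(mn^2+nr)\tau+r(v-u)-2mnu\bigr),\\
\sigma_n=\sign\Im(v-u+n\tau),\qquad \delta_r=\sign(r-s+\half).
\end{gather*}
By continuity, it suffices to verify (F3)--(F5) on the dense open set
$\Im(v-u)\notin y\ZZ$, where each $\sigma_n$ is locally constant and non-zero.
The $n$-th term of $\varphi$ is $\chi_{n,s}/(1-x)$ with $x=\e(v-u+n\tau)$, and
$x^k\chi_{n,s}=\chi_{n,s+k}$. Expand $1/(1-x)$ as $\sum_{k\ge0}x^k$ if
$\sigma_n=1$, and as $-\sum_{k<0}x^k$ if $\sigma_n=-1$. This gives
\begin{equation}\label{e4.2}
\varphi=\half\sum_{n,r}(\sigma_n+\delta_r)\,\chi_{n,r}.
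\end{equation}
The convergence is absolute and locally uniform, because locally $|x|$ stays
away from $1$ uniformly in $n$.

For $s\le j<s+2m$, the sign function in (\ref{e2.1}) equals $\delta_r$.
Multiplying the term of index $r$ in $R^\pm_{j,m}(\tau,v)$ by the term of index
$r+2mn$ in $\Theta^\pm_{j,m}(\tau,-2u)$, we find
\begin{equation}\label{e4.3}
\varphi_\add=\sum_{n,r}\bigl(\delta_r-E(\psi_r)\bigr)\,\chi_{n,r}.
\end{equation}
Thus $\delta_r$ cancels in $\varphi-\half\varphi_\add$, and
\begin{equation}\label{e4.4}
\tp=\half\sum_{n,r}\bigl(\sigma_n+E(\psi_r)\bigr)\,\chi_{n,r}.
\end{equation}

\smallskip
\emph{Elliptic laws.} The shifts of $(u,v)$ act on the ingredients of
(\ref{e4.4}) as follows:
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|ccl}
\text{shift}&\sigma_n\mapsto&\psi_r\mapsto&\chi_{n,r}\mapsto\\ \hline
(j,k)\in\ZZ^2&\sigma_n&\psi_r&\e(s(j+k))\,\chi_{n,r}\\
(\tau,0)&\sigma_{n-1}&\psi_r&\e(s'-2mu-m\tau)\,\chi_{n-1,r}\\
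(0,\tau)&\sigma_{n+1}&\psi_{r-2m}&\e(s'+2mv+m\tau)\,\chi_{n+1,r-2m}\\
(\frac1{2m},\frac1{2m})&\sigma_n&\psi_r&\chi_{n,r}\\
(\frac\tau{2m},\frac\tau{2m})&\sigma_n&\psi_{r-1}&\e(v-u)\,\chi_{n,r-1}
\end{array}
\]
Each shift permutes the terms of (\ref{e4.4}) and multiplies them by a common
factor. The first three rows give (F3), and the last two give (F4).

\smallskip
\emph{Differential equations.} We check (F5) on each term of (\ref{e4.2}) and
(\ref{e4.3}). The function $\chi=\chi_{n,r}$ is holomorphic, so
$\bar D\chi=\Delta\chi=0$. Also $D\chi=0$, because
$4m(mn^2+nr)+r^2=(r+2mn)^2$. With $\psi=\psi_r$ and $c=\sqrt{m/y}$ we have
\begin{gather*}
\p_v\psi=-\p_{\bar v}\psi=ic,\qquad
8\pi i m\,\p_\tau\psi=-8\pi i m\,\p_{\bar\tau}\psi=2\pi c\,(r+2ma),\\
\p_v\chi=2\pi i r\chi,\qquad -c^2E''(\psi)=2\pi c\,(r-2ma)\,E'(\psi).
\end{gather*}
Therefore, with $K=2\pi c\,E'(\psi)\,\chi$,
\begin{align*}
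D\bigl(E(\psi)\chi\bigr)&=\bigl((r+2ma)-2r+(r-2ma)\bigr)K=0,\\
\bar D\bigl(E(\psi)\chi\bigr)&=\bigl(-(r+2ma)+4ma+(r-2ma)\bigr)K=0,\\
\Delta\bigl(E(\psi)\chi\bigr)&=\bigl(2ma-r+(r-2ma)\bigr)K=0 .
\end{align*}
This proves (F5) and the lemma.
\end{proof}

\begin{thebibliography}{KW66}

\bibitem[BRR]{BRR} K. Bringmann, M. Raum, O. K. Richter, Harmonic Maass--Jacobi
forms with singularities and a theta-like decomposition, \textit{Trans. Amer.
Math. Soc.} \textbf{367} (2015), 6647--6670. arXiv:1207.5600.

\bibitem[BZ]{BZ} K. Bringmann, S. Zwegers, Rank-crank type PDE's and
non-holomorphic Jacobi forms, arXiv:0807.3603.

\bibitem[CM]{CM} A. Chattopadhyaya, J. Manschot, Appell functions for general
lattices, arXiv:2510.10204.

\bibitem[G]{G} M. Gorelik, Weyl denominator identity for affine Lie
superalgebras with non-zero dual Coxeter number, \textit{J. Algebra}
\textbf{337} (2011), 50--62.

\bibitem[KW1]{KW1} V. G. Kac, M. Wakimoto, Integrable highest weight modules
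over affine superalgebras and number theory, \textit{Progress in Math.}
\textbf{123}, Birkh\"auser, 1994, 415--456.

\bibitem[KW2]{KW2} V. G. Kac, M. Wakimoto, Integrable highest weight modules
over affine superalgebras and Appell's function, \textit{Commun. Math. Phys.}
\textbf{215} (2001), 631--682.

\bibitem[KW3]{KW3} V. G. Kac, M. Wakimoto, Representations of affine
superalgebras and mock theta functions, \textit{Transform. Groups} \textbf{19}
(2014). arXiv:1308.1261.

\bibitem[KW4]{KW4} V. G. Kac, M. Wakimoto, Representations of affine
superalgebras and mock theta functions II, arXiv:1402.0727.

\bibitem[KW5]{KW5} V. G. Kac, M. Wakimoto, Representations of affine
superalgebras and mock theta functions III, arXiv:1505.01047.

\bibitem[KW6]{KW6} V. G. Kac, M. Wakimoto, A characterization of modified mock
theta functions, \textit{Transform. Groups} (2017),
doi:10.1007/s00031-016-9403-8. Numbering follows arXiv:1510.05683.

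\bibitem[M]{M} D. Mumford, Tata lectures on theta I, \textit{Progress in Math.}
\textbf{28}, Birkh\"auser, 1983.

\bibitem[W]{W} M. Westerholt-Raum, H-harmonic Maa\ss--Jacobi forms of degree 1,
\textit{Res. Math. Sci.} \textbf{2} (2015). arXiv:1207.5603.

\bibitem[Z]{Z} S. P. Zwegers, Mock theta functions, Thesis, Utrecht, 2002.
arXiv:0807.4834.

\end{thebibliography}
\end{document}
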